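\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\dv}{\operatorname{div}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}
\title[On the Cao--Zhou estimates]
{On the Cao--Zhou estimates for gradient shrinking Ricci solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorems of Cao and
Zhou that on a complete gradient shrinking Ricci soliton the
potential grows like one quarter of the squared distance and the
volume growth is at most Euclidean. The lower bound for the
potential is read off, at the midpoint of a geodesic, from the same
inequality that shows the scalar curvature to be nonnegative. The
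volume bound is one application of the divergence theorem.
\end{abstract}
\maketitle

\section{The results}

Let $(M^n,g)$ be a connected complete Riemannian manifold and $f$ a
smooth function on it. The triple $(M^n,g,f)$ is a {\it gradient
shrinking Ricci soliton}, with {\it potential} $f$, when
$Rc+\nabla^2f$ is a positive constant multiple of $g$. We fix the
scale by requiring
$$Rc+\nabla^2 f=\frac12 g. \eqno(1.1)$$
If $R$ is the scalar curvature, then $R+|\nabla f|^2-f$ is constant
(Hamilton \cite{Ha}; see Lemma 2.1), and we fix the additive
constant in $f$ by requiring
$$R+|\nabla f|^2=f. \eqno(1.2)$$
Throughout, $x_0\in M$ is an arbitrary base point and
$r(x)=d(x_0,x)$.

The purpose of this note is to simplify the proof of the following
two theorems of Cao and Zhou \cite{CZ}. No curvature assumption is
made in either.

\begin{theorem}
Let $(M^n,g,f)$ be a complete gradient shrinking Ricci soliton
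normalized by (1.1) and (1.2). Then $f\ge0$, and for every $x\in M$,
$$\frac14\,(r(x)-c_1)_+^2\le f(x)\le \frac14\,(r(x)+c_2)^2,$$
where $c_1=2\sqrt{f(x_0)}+4n$, $c_2=2\sqrt{f(x_0)}$ and
$a_+=\max\{a,0\}$.
\end{theorem}

\begin{remark}
In \cite{CZ} the lower bound is written without the positive part
and is proved for large $r(x)$. The example $f=|x|^2/4$ on flat
$\mathbb R^n$ shows that it has to be read in this way, and that the
local geometry on which the constants depend has to include
$f(x_0)$. If $f$ is replaced by $f+b$, both bounds persist, the
lower one for $r(x)\ge c_1$, once $c_1$ and $c_2$ are increased by
$2\sqrt{|b|}$.
\end{remark}

\begin{remark}
The proof in \cite{CZ}, and its streamlined form due to Haslhofer
and M\"uller \cite{HM}, have two stages. The first is B.-L. Chen's
theorem \cite{Ch} that $R\ge0$, which they quote; there are elliptic
proofs by Z.-H. Zhang \cite{Zh} and Pigola--Rimoldi--Setti
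\cite{PRS}, both resting on comparison geometry for the weighted
Laplacian. The second is a separate computation with the second
variation of arc length, which builds on \cite{Ha} and \cite{FMZ}.
Our point is that this computation can be omitted. The Laplacian
comparison that proves $R\ge0$, applied to the distances from the two
ends of a geodesic, already gives the sharp lower bound. We prove
both the comparison and $R\ge0$ below.
\end{remark}

\begin{theorem}
Let $(M^n,g,f)$ be a complete gradient shrinking Ricci soliton. There
is a constant $C>0$ such that, for all sufficiently large $r$,
$$\Vol(B_{x_0}(r))\le C r^n .$$
\end{theorem}

\begin{remark}
Cao and Zhou, with a contribution of Munteanu \cite{Mu}, use the
co-area formula to find a differential equation linking the volume
and the total scalar curvature of the sublevel sets of $f$, and then
integrate and estimate it. Cheng and Zhou \cite{ChZ}, following Ding
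and Xin \cite{DX}, use a monotone family of Gaussian integrals and
an iteration. Munteanu and Wang \cite{MW} integrate the Riccati
inequality repeatedly to bound the volume element in polar
coordinates, which also controls balls of any center and radius. The
proof given here has no differential equation or inequality to
integrate: we write down one vector field and compute its
divergence.
\end{remark}

As in \cite{CZ}, summing over the annuli $\{k\le r<k+1\}$ yields the
following.

\begin{corollary}
Under the hypotheses of Theorem 1.1,
$\int_M e^{\alpha r^2-f}\,dV<\infty$ for every $\alpha<\frac14$.
\end{corollary}

\section{Growth of the potential}

This section contains the proof of Theorem 1.1. Write
$\Delta_fu=\Delta u-\langle\nabla f,\nabla u\rangle$. At a local
minimum of a smooth function $u$ we have $\nabla u=0$ and
$\Delta_fu\ge0$. Under (1.1), Bochner's formula reads
$$\frac12\Delta_f|\nabla u|^2=|\nabla^2u|^2
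+\langle\nabla u,\nabla\Delta_fu\rangle+\frac12|\nabla u|^2 .
\eqno(2.1)$$
We apply it once to $f$ and once to a distance function. The first
application gives well-known facts.

\begin{lemma}
If (1.1) holds, then $R+|\nabla f|^2-f$ is constant, and
$$\Delta f=\frac n2-R,\qquad \Delta_fR\le R-\frac2nR^2. \eqno(2.2)$$
\end{lemma}

\begin{proof}
The trace of (1.1) is the first formula in (2.2). By the contracted
Bianchi identity, the divergence of (1.1) is
$\frac12\nabla R+\nabla\Delta f+Rc(\nabla f)=0$. Hence
$\nabla R=2Rc(\nabla f)=\nabla(f-|\nabla f|^2)$, and we may assume
(1.2). Then $\Delta_ff=\frac n2-f$, so (2.1) gives
$\Delta_f|\nabla f|^2=2|\nabla^2f|^2-|\nabla f|^2$. Subtracting,
\[
\Delta_fR=\Delta f-2|\nabla^2f|^2\le\Delta f-\frac2n(\Delta f)^2
=R-\frac2nR^2. \qedhere
\]
\end{proof}

The function $d_x=d(x,\cdot)$ is smooth away from $x$ and its cut
locus. Recall that if $x\ne z$ lie on a minimizing geodesic segment
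and at least one of them is an interior point of the segment, then
$z$ is not in the cut locus of $x$. The next lemma and its proof are
a special case of the comparison results of Wei and Wylie
\cite[Theorems 1.1(a) and 2.1]{WW}.

\begin{lemma}
If $z$ is not in the cut locus of $x$ and $d_x(z)\ge1$, then
$$\Delta_fd_x(z)\le n-\frac12+\sup_{B_x(1)}|\nabla f|-\frac12d_x(z).$$
\end{lemma}

\begin{proof}
Let $\gamma(s)$ be the unit speed minimizing geodesic from $x$ to
$z$. Put $h(s)=\Delta_fd_x(\gamma(s))$ and
$K=\sup_{B_x(1)}|\nabla f|$. Let $\lambda_1,\dots,\lambda_{n-1}$ be
the eigenvalues of $\nabla^2d_x$ on $\dot\gamma^\perp$. The
definition of $\Delta_f$ and (2.1) with $u=d_x$ give
$$h=\sum\lambda_i-\langle\nabla f,\dot\gamma\rangle,\qquad
h'=-\sum\lambda_i^2-\frac12 .$$
So for $0<s\le1$,
$$(s^2h)'\le\sum(2s\lambda_i-s^2\lambda_i^2)+2sK\le n-1+2sK.$$
Since $s^2h\to0$ as $s\to0$, we get $h(1)\le n-1+K$. For $s\ge1$ use
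$h'\le-\frac12$.
\end{proof}

From this we deduce Chen's theorem. The method is the classical one
of Cheng and Yau \cite{CY}, with Calabi's shift of the base point
\cite{Ca}; compare \cite{Zh} and \cite{PRS}.

\begin{lemma}
The scalar curvature of a complete gradient shrinking Ricci soliton
is nonnegative.
\end{lemma}

\begin{proof}
Suppose that $\Omega=\{R<0\}$ is not empty, and let $v=(-R)^{-1/2}$
on $\Omega$. Substituting $R=-v^{-2}$ in (2.2) gives
$v\Delta_fv\le3|\nabla v|^2-\frac12v^2-\frac1n$. As
$v^2+\frac1n\ge2v/\sqrt n$, it follows that
$$\Delta_fv\le-\frac1{\sqrt n}\qquad\mbox{wherever}\quad
|\nabla v|^2\le\frac1{6n}. \eqno(2.3)$$
In particular, $v$ has no minimum point.

The sets $\{v\le c\}=\{R\le-c^{-2}\}$, $c>0$, are closed in $M$. So
by completeness, for each $\varepsilon>0$ the function
$v+\varepsilon r$ attains its minimum over $\Omega$ at some point
$z=z_\varepsilon$. As $\varepsilon\to0$ we have
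$v(z_\varepsilon)\to\inf v$. Hence $r(z_\varepsilon)\ge2$ for all
small $\varepsilon$, since otherwise a subsequence would converge to
a minimum point of $v$.

Let $q$ be the point with $r(q)=1$ on a minimizing geodesic from
$x_0$ to $z$. Then $d_q$ is smooth near $z$, and $r\le1+d_q$ with
equality at $z$. Thus $v+\varepsilon d_q$ also has a minimum at $z$,
and by Lemma 2.2,
$$|\nabla v|(z)=\varepsilon,\qquad
\Delta_fv(z)\ge-\varepsilon\Delta_fd_q(z)
\ge-\varepsilon\Big(n+\sup_{B_{x_0}(2)}|\nabla f|\Big).$$
For small $\varepsilon$ this contradicts (2.3).
\end{proof}

\begin{proof}[Proof of Theorem 1.1]
Lemma 2.3 and (1.2) give $|\nabla f|^2\le f$. Hence $f\ge0$ and
$|\nabla\sqrt{f+\delta}|\le\frac12$ for all $\delta>0$, so $\sqrt f$
is $\frac12$-Lipschitz. This proves the upper bound. It also shows
that $|\nabla f|\le\sqrt{f(x)}+\frac12$ on $B_x(1)$, so for every
$x\in M$ the conclusion of Lemma 2.2 becomes
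$$\Delta_fd_x(z)\le n+\sqrt{f(x)}-\frac12d_x(z). \eqno(2.4)$$

For the lower bound we may assume $r(x)\ge2$. Let $z$ be the midpoint
of a minimizing geodesic from $x_0$ to $x$. The function
$d_{x_0}+d_x$ is smooth near $z$, and by the triangle inequality it
has a minimum there. Therefore, by (2.4),
$$0\le\Delta_f(d_{x_0}+d_x)(z)
\le2n+\sqrt{f(x_0)}+\sqrt{f(x)}-\frac12r(x).$$
That is, $2\sqrt{f(x)}\ge r(x)-c_1$.
\end{proof}

\begin{remark}
Adding the distances from the two ends of a segment is a familiar
device in theorems of Myers type. Wei and Wylie use it to bound the
diameter when $f$ is bounded \cite[Theorem 1.4]{WW}. It gives the
sharp growth rate here because (2.4) involves $f$ only through its
value at the center $x$. For a different use of Laplacian comparison
to bound a weight function from below, see
\cite[Theorem 4.1]{MW2}.
\end{remark}

\section{Growth of the volume}

We keep the normalizations (1.1) and (1.2), which do not affect
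Theorem 1.2. By Theorem 1.1 the sublevel sets of $f$ are compact, so
$$V(t)=\Vol\{f\le t\}$$
is finite and continuous from the right. It satisfies the
Bishop--Gromov inequality up to a factor of two, with $\sqrt t$ in
the role of the radius.

\begin{proposition}
If $n\le a<t$, then $V(t)\le2\,(t/a)^{n/2}\,V(a)$.
\end{proposition}

\begin{proof}
By Sard's theorem and right continuity, we may assume that $a$ and
$t$ are regular values of $f$. Consider the continuous, piecewise
smooth vector field
$$X=\psi(\max\{f,a\})\,\nabla f,\qquad \psi(s)=2(t/s)^{n/2}-1 .$$
For $a\le s\le t$ we have
$$\frac n2\psi+s\psi'=-\frac n2,\qquad
\psi+\psi'=\Big(2-\frac ns\Big)(t/s)^{n/2}-1\ge0 .$$
Recall that $\Delta f=\frac n2-R$, $|\nabla f|^2=f-R$ and $R\ge0$.
Thus $\dv X\le\frac n2\psi(a)$ on $\{f<a\}$, while on $\{a<f<t\}$,
$$\dv X=\psi(f)\Big(\frac n2-R\Big)+\psi'(f)(f-R)
=-\frac n2-R\,(\psi+\psi')(f)\le-\frac n2 .$$
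On $\{f=t\}$ the field $X=\nabla f$ points out of $\{f\le t\}$. By
the divergence theorem,
$$0\le\frac2n\int_{\{f\le t\}}\dv X\,dV
\le\psi(a)V(a)-\big(V(t)-V(a)\big),$$
which is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem 1.2]
Let $r>\max\{c_2,\sqrt n\}$. By Theorem 1.1, $f\le r^2$ on
$B_{x_0}(r)$. Proposition 3.1 with $a=n$ and $t=r^2$ then gives
\[
\Vol(B_{x_0}(r))\le V(r^2)\le2\,n^{-n/2}\,V(n)\,r^n. \qedhere
\]
\end{proof}

\begin{remark}
The facts about $f$ used in Proposition 3.1 are the same as in
\cite{CZ}. The field $X$ is modeled on the radial test fields behind
the monotonicity formula for minimal submanifolds (see \cite{Si}).
The literal analog would be $\psi(s)=(t/s)^{n/2}-1$, for which
$\psi+\psi'$ is negative near $s=t$. The factor $2$ corrects this
sign, so the scalar curvature is discarded pointwise and its
integral never has to be estimated.
\end{remark}

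\end{document}
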